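\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\bF}{\mathbb F}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\bf The optimal rate of piecewise linear approximation for the dynamical $\Phi^4_3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We approximate the dynamical $\Phi^4_3$ model on $\T^3$ by mollifying the noise at scale $\eps\ge0$ and interpolating it linearly in time with mesh $\vt\ge0$. Zhu and Zhu proved convergence in probability, locally in time, with $\eps>0$ and a counterterm depending on time. We show that a constant counterterm suffices, that the mollifier can be omitted, and that the convergence is global in time and holds in every $L^p(\Omega)$. For initial data of regularity $-\frac12$, the error in parabolic H\"older spaces of order below $-\frac32$ is of exact order $\eps+\sqrt\vt$. No approximation built from the values of the Wiener process on the grid has error of smaller order than $\sqrt\vt$.

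\smallskip
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60H17, 60H35}

\noindent{\footnotesize{\bf Keywords}: Wong--Zakai approximation, rate of convergence, space-time white noise, renormalisation}

\section{Introduction}

This paper determines how fast the Wong--Zakai approximations [WZ65] of the dynamical $\Phi^4_3$ model
\begin{equation}\label{phi}
\partial_t\Phi=\Delta\Phi-\Phi^3+\xi,\qquad \Phi(0)=u_0,
\end{equation}
converge. Here $\xi=\partial_tW$ is space-time white noise on $\R\times\T^3$, with $\T^3=(\R/\mathbb Z)^3$. Solutions are distributions, so the cube has to be renormalised. Hairer [Hai14] constructed local solutions, and other constructions were given in [CC18, Kup16]. Mourrat and Weber [MW17] proved that the solutions are global.

Let $\rho$ be smooth and compactly supported with integral $1$. We assume that $\rho$ is either a product $\rho_1(t)\rho_2(x)$ or even in $x$, and put $\rho_\eps=\eps^{-5}\rho(\eps^{-2}t,\eps^{-1}x)$. Let $\Pi_\vt$ replace a function by its time average on each interval $(k\vt,(k+1)\vt]$. For $\eps=0$ or $\vt=0$ the corresponding operation is the identity. Set
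$$\xi_{\eps,\vt}=\Pi_\vt(\rho_\eps*\xi),\qquad \delta=\eps+\sqrt\vt\in(0,1].$$
Thus $\xi_{0,\vt}$ is the derivative of the polygonal interpolation of $W$. It is still white in space. Nevertheless, for every $\delta>0$ the equation
\begin{equation}\label{app}
\partial_t\Phi_{\eps,\vt}=\Delta\Phi_{\eps,\vt}-\Phi_{\eps,\vt}^3+C_{\eps,\vt}\Phi_{\eps,\vt}+\xi_{\eps,\vt},\qquad\Phi_{\eps,\vt}(0)=u_0,
\end{equation}
has a global, function-valued mild solution.

Zhu and Zhu [ZZ15, Theorem 1.1] considered $\eps,\vt>0$ and product mollifiers. They proved that $\Phi_{\eps,\vt}\to\Phi$ in probability, locally in time, with a function of $t$ in place of the constant $C_{\eps,\vt}$. Their estimate for the models has order $\delta^\kappa$ with $\kappa<\frac1{14}$.

The lattice approximations of \eqref{phi} in [HM18] converge without a stated rate. In lower dimensions, rates that improve in weaker norms were found in [MZ21, GS22]. Recently Gerencs\'er, Hsu and Steele [GHS26] obtained the sharp rate in probability for the mollified KPZ equation, together with the limit law of the error. They name the $\Phi^4$ equation as a further problem. I know of no sharp rate for an approximation of \eqref{phi}, even when $\vt=0$.

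Our approach is the renormalisation group method of Kupiainen [Kup16] and Duch [Duc21]. The effective force, the identity \eqref{rg} and the fixing of counterterms by conditions at scale one come from those papers. As in [GHS26], we measure differences in a weaker norm than the objects themselves. The a priori bound combines small-scale perturbation theory with the maximum principle, as in [MoW20, DGR23, CG25]. To get moments of the stability constant we count bad time intervals, in the spirit of [CLL13, KT22, DHYZ25]. All estimates are proved below, and [Hai14] is used only to identify the limit.

Write $\cC^{-a}$ for the H\"older--Besov space on $\T^3$, and $\|\cdot\|_{-a;T}$ for the parabolic H\"older norm of order $-a$ up to time $T$ (see Section 2.1).

\begin{theorem}\label{main}
There are constants $C_{\eps,\vt}$ with the following property. Let $\alpha\in(\frac12,\frac23)$ and $u_0\in\cC^{-\alpha}$, and let $\Phi$ be the solution of \eqref{phi} from {\rm[Hai14]}. For all $T>0$, $p\in[1,\infty)$ and $s\in(0,1]$, the following hold uniformly in $\eps,\vt\ge0$ with $0<\delta\le1$.

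{\rm(i)} $\big\|\sup_{t\le T}\|\Phi_{\eps,\vt}(t)-\Phi(t)\|_{\cC^{-1/2-s}}\big\|_{L^p(\Omega)}\lesssim\delta^{2s/3}$.

{\rm(ii)} If $u_0\in\cC^{-\alpha}$ for every $\alpha>\frac12$, the bound in {\rm(i)} improves to $\delta^{s-\kappa}$ for every $\kappa>0$.

{\rm(iii)} If $\alpha<\frac35$ and $a>1+\alpha$, then $\big\|\,\|\Phi_{\eps,\vt}-\Phi\|_{-a;T}\big\|_{L^p(\Omega)}\lesssim\delta$.
\end{theorem}

The exponent in (ii) and the order in (iii) are optimal. Let $\mathcal G_\vt=\sigma(W(k\vt):k\in\mathbb Z)$.

\begin{theorem}\label{low}
Let $\alpha<\frac35$, $T>0$ and $s\in(0,1]$. There are $c>0$ and $\psi\in C_c^\infty((0,T)\times\T^3)$ such that for all small $\delta$
$$\|\la\Phi_{\eps,\vt}-\Phi,\psi\ra\|_{L^2(\Omega)}\ge c\,\delta,\qquad
\big\|\,\|\Phi_{\eps,\vt}(T)-\Phi(T)\|_{\cC^{-1/2-s}}\big\|_{L^2(\Omega)}\ge c\,\delta^s.$$
For $\eps=0$, both bounds remain true when $\Phi_{0,\vt}$ is replaced by any $\mathcal G_\vt$-measurable approximation.
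\end{theorem}

\begin{remark}\label{rem}
(i) The constant is $C_{\eps,\vt}=c_1+c_2+c_3$, as defined in Section 3.1. For every $\kappa>0$ we have $c_2=O(\delta^{-\kappa})$ and $c_3=O(\delta^{1-\kappa})$. The vanishing term $c_3$ is what lets us prove (iii) with no loss in the rate. Without a mollifier, $c_1=(\pi^3\vt)^{-1/2}+O(1)$.

(ii) The oscillation of the counterterm noted in [ZZ15, Remark 1.2] does not have to be subtracted. It changes only the finite part of $c_2$.

(iii) For the linear equation with $\eps=0$, the error against a smooth test function is $O(\vt)$. The barrier $\sqrt\vt$ is caused by the cubic term.

(iv) We do not identify the limit law of $\delta^{-1}(\Phi_{\eps,\vt}-\Phi)$, and we do not claim that the exponent in (i) is optimal.
\end{remark}

Section 2 introduces the effective forces. Section 3 chooses the constants, states the stochastic estimate (Theorem \ref{stoch}) and deduces both main results. Section 4 contains the lemmas needed for Theorem \ref{stoch}, which is proved in the Appendix.

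\section{Effective forces}

We fix $\alpha$, $u_0$ and an integer $T$, and consider only times $t\le T$. Implicit constants do not depend on the regularisation parameters or on the scale indices.

\subsection{Kernels and norms}

Functions on $\R\times\T^3$ are viewed as periodic functions of $z=(t,x)\in\R^4$. Let $L=\partial_t-\Delta$, let $G$ be the heat kernel, and let $\one=\mathbf 1_{t>0}$. We write $Kg$ for $K*g$. Fix a smooth $\chi$ that is even in $x$, equals $1$ near $0$, and is supported in $\{|t|\le1,|x|\le\frac1{10}\}$. For $j\ge0$ put
$$K^j=G\,\chi(4^jt,2^jx),\qquad K_j=K^j-K^{j+1},\qquad H_j=\delta_0-LK^j.$$
The kernels $4^jK_j$ and $H_j$ are $L^1$-preserving parabolic rescalings of two fixed smooth functions supported in $\{t\ge0\}$. Moreover $\int H_j=1$ and
\begin{equation}\label{GH}
GH_j=G-K^j=GH_0+\textstyle\sum_{l<j}K_l.
\end{equation}

For an integer $r$ let
$$\|\varphi\|_{C_j}=\max_{|k|\le r}2^{-j(2k_0+k_1+k_2+k_3)}\sup|\partial^k\varphi|.$$
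We write $\|\varphi(t)\|_{C_j}$ when the supremum is over $x$ only. For $k\ge j$, let $\cB_{k,j}(z)$ consist of the functions
$$(t',x')\mapsto4^k2^{3j}\psi\big(4^k(t'-t),2^j(x'-x)\big),$$
where $\psi$ is smooth, supported in $[-1,0]\times[-1,1]^3$, and $\|\psi\|_{C_0}\le1$. Put $\cB_j=\cB_{j,j}$ and
$$\|g\|_{j,t}=\sup_x\sup_{\psi\in\cB_j(t,x)}|\la g,\psi\ra|,\qquad\|g\|_j=\sup_{t\le T}\|g\|_{j,t},\qquad\|g\|_{-a;T}=\sup_j2^{-ja}\|g\|_j.$$
The norm of $\cC^{-a}$ is defined in the same way with spatial test functions. As usual, these H\"older spaces do not depend on $r>a$. The integer $r$ will be increased finitely many times in Section 4 and the Appendix. In Section 3 it is fixed at its final value.

Let $l\ge j$ and $q=2^{j-l}$. A partition of unity splits $\psi\in\cB_j(z)$ into $O(q^{-5})$ \emph{pieces}, each lying in $Cq^5\cB_l(z')$ for some $z'$ with $t-4^{-j}\le t'\le t$. Hence
\begin{equation}\label{coarse}
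\|H_jg(t)\|_{C_j}+4^j\|K_jg(t)\|_{C_j}\lesssim\|g\|_{j,t}\lesssim\sup_{t-4^{-j}\le t'\le t}\|g\|_{l,t'}.
\end{equation}
Any fixed number of derivatives is allowed on the left. If $g$ vanishes for $t<0$, then $\|GH_jg(t)\|_{C_j}\lesssim\int_0^t\|g\|_{j,t'}dt'$. If in addition $\|g\|_j\le2^{jb}$ for all $j$, then \eqref{GH} gives
\begin{equation}\label{sch}
\|GH_jg\|_{C_j}\lesssim2^{j(b-2)}\quad(b>2),\qquad\|GH_jg\|_{C_j}+\|Gg\|_\infty\lesssim1\quad(b<2).
\end{equation}

An $m$-linear map $A$ is \emph{local at scale $j$} if $A(\varphi_1,\dots,\varphi_m)(z)$ depends only on the values of the $\varphi_a$ in a backward parabolic box at $z$ of size $O(2^{-j})$. For random $A$ we use two norms.
\begin{itemize}
\item $\|A\|_{j,z}$ is the supremum of $|\la A(\varphi_1,\dots,\varphi_m),\psi\ra|$ over $\psi\in\cB_j(z)$ and over all $\varphi_a$ whose $C_j$ norm on the relevant backward box is at most $1$.
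\item $[A]_j$ is the supremum of $\|\la A(\varphi_1,\dots,\varphi_m),\psi\ra\|_{L^2(\Omega)}$ over all $z$ and all deterministic $\psi\in\cB_j(z)$ and $\varphi_a$ with $\|\varphi_a\|_{C_j}\le1$.
\end{itemize}

\begin{lemma}\label{sup}
Let $A$ be local at scale $j$ and polynomial of degree at most $d$ in $\xi$. Let $Q$ be a parabolic box of size $O(2^{-j})$. After increasing $r$ by $5$ on the left,
$$\big\|\sup\nolimits_{z\in Q}\|A\|_{j,z}\big\|_{L^p(\Omega)}\lesssim p^{d/2}[A]_j,\qquad p\ge2.$$
For $m=0$ the same holds with the test functions $\cB_{k,j}$.
\end{lemma}
\begin{proof}
Rescale to unit size. Extend the $\varphi_a$ to compactly supported functions. Expand them and $\psi$ in Fourier series on a larger box, multiplying the modes by a fixed cutoff. The $k$th coefficient is $O(\la k\ra^{-r-5})$, and the $k$th mode has norm $O(\la k\ra^r)$. Apply Gaussian hypercontractivity to each term and sum over $k\in\mathbb Z^4$.
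\end{proof}

The next lemma deals with the initial datum.

\begin{lemma}\label{init}
Let $\nu$ be a bounded deterministic function of time that vanishes for $t<0$. Let $h$ be $G(\delta_0\otimes u_0)$ or $K^k(\delta_0\otimes u_0)$. After increasing $r$, we have $|\la\nu h,\psi\ra|\lesssim2^{j\alpha}[\nu]_k$ for $\psi\in\cB_{k,j}$.
\end{lemma}
\begin{proof}
For $t>0$ write $g(t)=\int h(t,x)\psi(t,x)dx=\int G(t,y)\Psi(t,y)dy$. Here $\Psi(t,y)=\la u_0,\psi(t,\cdot+y)\ra$, multiplied by $\chi(4^kt,2^ky)$ in the second case. We have $\|\Psi\|_{C_k}\lesssim4^k2^{j\alpha}$. Using $\partial_tG=\Delta G$ and integrating by parts, we get $|\partial_t^ag|\lesssim4^{k(a+1)}2^{j\alpha}$. Extend $g$ to $t<0$ with the same bounds, and multiply it by a spatial bump of integral $1$ at scale $2^{-k}$. This gives an element of $C2^{j\alpha}\cB_k$ whose pairing with $\nu$ is $\la\nu h,\psi\ra$.
\end{proof}

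Write $\xi_{\eps,\vt}=S\xi$. The operator $S$ commutes with spatial translations, and
\begin{equation}\label{S}
\|S^*g\|_{L^2}\lesssim\min\big(\|g\|_{L^2},\ \delta^{-1}\|g\|_{L^1_tL^2_x}\big).
\end{equation}
The second bound comes from $\Pi_\vt$ if $\sqrt\vt\ge\delta/2$, and from Young's inequality for $\rho_\eps$ otherwise. Let $\psi\in\cB_{k,j}$ and $\delta2^k\le1$. Then $(S^*-1)(\one\psi)$ is $O(4^k2^{3j})$ in a slab $|t|\lesssim\delta^2$, and is smaller by a factor $\delta2^k$ outside it. Together with \eqref{S}, this gives for all $k\ge j$ and $\sigma'\in[0,1]$
\begin{equation}\label{S1}
\|(S^*-1)(\one\psi)\|_{L^2}\lesssim(\delta2^k)^{\sigma'}2^{k+3j/2}.
\end{equation}

\subsection{The perturbative expansion}

Set $\zeta=\one\xi_{\eps,\vt}+\delta_0\otimes u_0$. For constants $c_1,c_2,c_3$ and a formal parameter $\lambda$, put
$$N_\lambda(u)=-\lambda u^3+\one(\lambda c_1+\lambda^2c_2+\lambda^3c_3)u.$$
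Let $N$ be its value at $\lambda=1$, and let $N^{(1)}(u)=-u^3+\one c_1u$.

The \emph{effective force} $F_j[\varphi]=\sum_i\lambda^iF^i_j[\varphi]$ is the unique formal series solving $F=\zeta+N_\lambda(\varphi+K^jF)$. Explicitly, $F^0_j=\zeta$ and
\begin{equation}\label{rec}
F^i_j[\varphi]=-\sum_{a+b+c=i-1}Y_aY_bY_c+\one\sum_{a=1}^{3\wedge i}c_aY_{i-a},\qquad Y_0=\varphi+K^j\zeta,\quad Y_i=K^jF^i_j[\varphi].
\end{equation}
Since $\varphi+K^{j+1}F=(\varphi-K_jF)+K^jF$, uniqueness gives the identity of formal series
\begin{equation}\label{rg}
F_{j+1}[\varphi]=F_j\big[\varphi-K_jF_{j+1}[\varphi]\big].
\end{equation}

We truncate at a fixed order $n\ge50$ with $(2-3\alpha)(n-2)\ge12$, and put $\bF_j=\sum_{i\le n}F^i_j$. Write $F^i_j[\varphi]=\sum_mF^{i,m}_j(\varphi,\dots,\varphi)$ with $F_j^{i,m}$ symmetric and $m$-linear. We call $d=2i+1-m$ the \emph{defect} of $(i,m)$. The following properties follow from \eqref{rec} by induction.

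\begin{itemize}
\item $F^{i,m}_j$ is local at scale $j$ and has degree at most $d$ in $\xi$. Its value at $z$ depends on $\xi$ only within parabolic distance $O(2^{-j}+\delta)$.
\item If $d=0$, it involves neither $\zeta$ nor the $c_a$, and its norm is $O(2^{j(3-m)})$. If $d\ge1$, it vanishes for $t<0$.
\item The constant $c_a$ occurs only when $d\ge2a$. It enters $F^{a,1}_j$ only through the term $\one c_a\varphi$.
\item In the \emph{bulk} $\{t\ge C_*4^{-j}\}$, with $C_*=C_*(n)$, it equals its \emph{stationary version} $\bar F^{i,m}_j$. This is defined by deleting $u_0$ and all factors $\one$.
\end{itemize}
The law of $\xi_{\eps,\vt}$ is invariant under time shifts by $\vt$ (all time shifts if $\vt=0$) and under spatial translations. By the assumption on $\rho$, it is also invariant under $x\mapsto-x$. So $\E\bar F^{i,m}_j$ commutes with these maps. For even $m$, $\bar F^{i,m}_j$ is odd in $\xi$ and has mean zero.

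\subsection{The effective equation}

By \eqref{S}, the field $K_l(\one\xi_{\eps,\vt})$ and its rescaled derivatives are $O(\delta^{-1}2^{-l/2})$ in $L^2(\Omega)$. Hence $Z=G(\one\xi_{\eps,\vt})$ is almost surely continuous. Also $|K^j(\delta_0\otimes u_0)|\lesssim t^{-\alpha/2}$, by summing over the $K_l$, and $t^{-3\alpha/2}$ is integrable. Put $U=G\zeta$. A contraction argument in $L^\infty$ for $\Phi-U$ solves \eqref{app} locally. The maximum principle for $\Phi-Z$ makes the solution global, with $|\Phi|\le C(\omega,\delta)t^{-\alpha/2}$.

From now on we drop the indices from $\Phi_{\eps,\vt}$ where no confusion can arise, and extend it by zero to $t<0$. Define
$$f=L\Phi=\zeta+N(\Phi),\qquad\varphi_j=H_j\Phi,\qquad R_j=f-\bF_j[\varphi_j].$$
Then $\Phi=\varphi_j+K^jf$, $\ \varphi_{j+1}=\varphi_j+K_jf$ and $L\varphi_j=H_jf$.

\begin{lemma}\label{class}
For fixed $\eps,\vt$ and almost every realisation, $\|\varphi_k\|_{C_k}=O(2^{k\alpha})$ and $\|R_k\|_k=O(4^{-k})$ as $k\to\infty$. Moreover $R_k\to0$ as a distribution.
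\end{lemma}
\begin{proof}
Constants may be random in this proof. The first claim follows from $|\Phi|\lesssim t^{-\alpha/2}$.

Put $|g|_*=\sup_tt^{3\alpha/2}\|g(t)\|_\infty$ and $\kappa_k=2^{-k(2-3\alpha)}$, so that $\|K^kg\|_\infty\lesssim\kappa_k|g|_*$. Take $j=k$ and $\varphi=\varphi_k$ in \eqref{rec}. Then $Y_0=\Phi-K^kN(\Phi)=O(t^{-\alpha/2})$, and by induction $\|Y_i\|_\infty\lesssim\kappa_k^{i/3}$ for $i\ge1$.

We have $\Phi=\sum_{i\le n}Y_i+K^kR_k$. Also, $N(\sum_{i\le n}Y_i)-\sum_{1\le i\le n}F^i_k$ contains only terms of order greater than $n$. Hence
$$|R_k|_*\lesssim\kappa_k|R_k|_*+\kappa_k^{(n-2)/3}.$$
The left side is finite, so $|R_k|_*\lesssim2^{-4k}$ for large $k$. Finally, $\|R_k\|_k\lesssim2^{3\alpha k}|R_k|_*$.
\end{proof}

Consequently $R_l=\sum_{k\ge l}E_k$, where
\begin{equation}\label{Ek}
E_k=R_k-R_{k+1}=\bF_{k+1}[\varphi_{k+1}]-\bF_k\big[\varphi_{k+1}-K_k\bF_{k+1}[\varphi_{k+1}]-K_kR_{k+1}\big].
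\end{equation}
Expand the last term multilinearly and use \eqref{rg}. Then $E_k$ is a finite linear combination of terms $F_k^{i_0,m}(g_1,\dots,g_m)$ with $i_0\ge1$. Each argument is $\varphi_{k+1}$, $K_kF^i_{k+1}[\varphi_{k+1}]$ or $K_kR_{k+1}$. Every term either contains $R_{k+1}$ or has total order greater than $n$.

\section{Renormalisation and the main results}

\subsection{Renormalised forces}

If a linear map $A$ has a stationary version $\bar A$, let $e(A)$ be the time average of $\E\bar A(1)$. Fix $\mu\in\R$, and choose $c_1,c_2$ so that
$$e(F^{1,1}_0)=0,\qquad e(F^{2,1}_0)=\mu.$$
Let $Q$ be the covariance of $K^0\xi_{\eps,\vt}$ and let $\nu(t)=c_1-3Q(z,z)$. Writing $\operatorname{av}$ for the time average, the two conditions read
\begin{equation}\label{c12}
c_1=3\operatorname{av}Q(z,z),\qquad c_2=\mu-\operatorname{av}\int K^0(z-z')\big[18Q(z,z')^2-6Q(z,z')\nu(t')+\nu(t)\nu(t')\big]dz'.
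\end{equation}
The number $b_{\eps,\vt}=e(F^{3,1}_0)-c_3$ does not depend on $c_3$. We set
$$c_3=\lim_{\eps'\to0}b_{\eps',0}-b_{\eps,\vt},\qquad C_{\eps,\vt}=c_1+c_2+c_3.$$

For $\eps=0$, averaging over the position of the grid gives
$$c_1=3\int\vt^{-1}(1-|u|/\vt)_+\big((4\pi)^{-3/2}|u|^{-1/2}+O(1)\big)du=(\pi^3\vt)^{-1/2}+O(1),$$
as stated in Remark \ref{rem}.

We compare the parameters $(\eps,\vt)$ with $(\eps',0)$, where $0<\eps'\le\delta$. Objects built from the second pair carry a prime, and $\dd A=A-A'$. Put $\sigma=1$ if $\alpha<\frac35$, and $\sigma=\frac23$ otherwise. Define
$$\omega=3-m-(1-\alpha)d,\qquad\omega^+=\begin{cases}\omega,&d\le5,\\3-m-d/3,&d\ge6.\end{cases}$$

\begin{theorem}\label{stoch}
The limit defining $c_3$ exists, and $|c_a|\lesssim\delta^{2a(1-\alpha)-2}$ for $a=1,2,3$. For some $r$, all $i\le n$, all $m$ and all $j\ge0$,
$$[F^{i,m}_j]_j\lesssim2^{j\omega^+},\qquad[\dd F^{i,m}_j]_j\lesssim(\delta2^j)^\sigma2^{j\omega^+}.$$
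\end{theorem}

The proof occupies Section 4 and the Appendix. Fix $\beta\in(\alpha,\frac23)$. By Lemma \ref{sup} and a union bound, there is $M\ge1$, with all moments bounded uniformly in the parameters, such that for $d\ge1$ and all $k,z$
\begin{equation}\label{M}
\|F^{i,m}_k\|_{k,z}+\|F'^{\,i,m}_k\|_{k,z}+(\delta2^k)^{-\sigma}\|\dd F^{i,m}_k\|_{k,z}\le M2^{k(\omega^++\beta-\alpha)}.
\end{equation}

\subsection{Renormalised solutions}

Let $\eta_k=2^{-k/20}$, and let $l_0$ be a large deterministic integer. An interval of \emph{level} $k\ge l_0$ is an interval $[a4^{-k},(a+1)4^{-k}]\subset[0,T]$ with $a\in\mathbb N_0$. We call it \emph{exceptional} if
\begin{equation}\label{thr}
\|F^{i,m}_k\|_{k,z}\le2^{k(3-m)}\eta_k^{4d}\qquad(i\le n,\ d\ge1),
\end{equation}
or its primed version, fails for some $z$ with time coordinate in the interval. The right side of \eqref{thr} is at least $2^{2kd/15}2^{k\omega^+}$. By Lemma \ref{sup} and a union bound over space, an interval of level $k$ is therefore exceptional with probability at most
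\begin{equation}\label{pk}
p_k=C\exp(-c2^{4k/15}).
\end{equation}

Put $\tau_k=6\eta_k^{-2}4^{-k}$ and $T_l=\sum_{k\ge l}\tau_k$. A time $t$ is \emph{$l$-good} if no exceptional interval of level at least $l$ meets $[t-T_l,t]$. In that case every point of $[t-\tau_l,t]$ is $k$-good for all $k>l$.

\begin{proposition}\label{apriori}
If $l\ge l_0$ and $t$ is $l$-good, then $\|\varphi_l(t)\|_{C_l}\le2^l\eta_l$ and $\|R_l\|_{l,t}\le2^{-l}$. The same holds for the primed solution.
\end{proposition}
\begin{proof}
By Lemma \ref{class} the claim holds for all sufficiently large $l$, depending on the realisation. We argue by downward induction. So assume both bounds at all levels $k>l$ on $[t-\tau_l,t]$.

\emph{The remainder.} Let $k\ge l$. In \eqref{Ek}, the arguments $\varphi_{k+1}$ and $K_kF^i_{k+1}[\varphi_{k+1}]$ have $C_k$ norms $O(2^k\eta_k)$ and $O(2^k\eta_k^{2i+1})$. So a term of total order $i$ without $R_{k+1}$ is $O(2^{3k}\eta_k^{2i+1})$. A term containing $R_{k+1}$ is $O(\eta_k^2)$ times the norm of $R_{k+1}$. Hence on $[t-4^{-l},t]$
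\begin{equation}\label{Eb}
\|E_k\|_{k,\cdot}\lesssim2^{3k}\eta_k^{2n+3}+\eta_k^22^{-k}\lesssim\eta_k^22^{-k}.
\end{equation}
Summing over $k\ge l$ with \eqref{coarse} gives $\|R_l\|_{l,t}\le C\eta_l^22^{-l}\le2^{-l}$.

\emph{The field.} Let $\eta=\eta_l$ and $\varphi(u,x)=2^{-l}\varphi_{l+1}(t+4^{-l}u,2^{-l}x)$. Then $|\varphi|\le2\eta$ for $-6\eta^{-2}\le u\le0$. Insert $f=\bF_{l+1}[\varphi_{l+1}]+R_{l+1}$ into $L\varphi_{l+1}=H_{l+1}f$. After rescaling, the terms with $d\ge1$ and the remainder are $O(\eta^4)$. The terms with $d=0$ and $i\ge2$ are $O(\eta^5)$. Thus for $u\ge-5\eta^{-2}$
$$L\varphi=-H_1(\varphi^3)+O(\eta^4)=O(\eta^3),$$
and the same bounds hold for derivatives of any fixed order.

Apply Duhamel's formula over a time $\eta^{-2}$, using $\|\nabla e^{u\Delta}\|_{L^\infty\to L^\infty}\lesssim u^{-1/2}$. It shows that spatial derivatives of $\varphi$ of positive order are $O(\eta^2)$ for $u\ge-4\eta^{-2}$. By the equation, so are time derivatives. Since $\int H_1=1$, it follows that
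$$L\varphi=-\varphi^3+O(\eta^4),\qquad u\ge-3\eta^{-2}.$$
The function $y(v)=(2v)^{-1/2}+(C\eta^4)^{1/3}$ is a supersolution of $y'=-y^3+C\eta^4$. The maximum principle therefore gives $|\varphi(0,\cdot)|\le\eta/2+C\eta^{4/3}$.

Finally, $\varphi_l=\varphi_{l+1}-K_lf$ and $\|K_lf(t)\|_{C_l}\lesssim2^l\eta^3$. So $\|\varphi_l(t)\|_{C_l}\le2^l(\eta/2+C\eta^{4/3})\le2^l\eta$ if $l_0$ is large.
\end{proof}

Write $v=\Phi-U$ and $w=v-GN^{(1)}(U)$. Below, $\Lambda$ denotes a random variable, changing from line to line, with all moments bounded uniformly in $\eps,\vt,\eps'$.

\begin{proposition}\label{stab}
We have $\|v\|_\infty\le\Lambda$, and for all $k\ge0$
$$\|\dd\Phi\|_k\le\Lambda(\delta2^k)^\sigma2^{k\beta},\qquad\|Lw\|_k\le\Lambda2^{2k\beta},\qquad\|\dd Lw\|_k\le\Lambda(\delta2^k)^\sigma2^{2k\beta}.$$
\end{proposition}
\begin{proof}
\emph{Step 1: uniform bounds.} Let $l_*\ge l_0$ be minimal such that there is no exceptional interval of level at least $l_*$. By \eqref{pk}, $2^{l_*}\le\Lambda$. Every time is $l_*$-good. By \eqref{coarse}, it suffices to prove bounds on $\|\cdot\|_k$ for $k>l_*$.

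For $k\ge l_*$, use \eqref{M} for the terms of $\bF_k$ with $m=0$, and \eqref{thr} for the others. This gives
$$\|f\|_k\lesssim M2^{k(2+\beta)}+4^k\eta_k^2\|\varphi_k\|_{C_k}.$$
Hence $\|\varphi_{k+1}\|_{C_{k+1}}\le(1+C\eta_k^2)\|\varphi_k\|_{C_k}+CM2^{k\beta}$, and so $\|\varphi_k\|_{C_k}\le\Lambda2^{k\beta}$. Now \eqref{M} yields
\begin{equation}\label{orders}
\|F^1_k[\varphi_k]\|_k\le\Lambda2^{3k\beta},\qquad\|F^i_k[\varphi_k]\|_k\le\Lambda2^{2k\beta}\quad(2\le i\le n).
\end{equation}
Indeed, the exponent is at most $5\beta-2$ for $i=2$, and at most $\frac23+\beta-\alpha$ for $i\ge3$. Thus $\|Lv\|_k\le\Lambda2^{3k\beta}$. Since $3\beta<2$, \eqref{sch} gives $\|v\|_\infty+\|H_kv\|_{C_k}\le\Lambda$.

\emph{Step 2: stability on one interval.} Let
$$X_l(t)=\sup_{k>l}\ \sup_{t'\le t}2^{-k(2+\beta+\sigma)}\|\dd f\|_{k,t'},\qquad X=X_{-1}.$$
These are finite, and $X_l\le X\lesssim2^{4l}X_l$. Suppose that every point of $I=[t-4^{-l},t]$ is $l$-good. Put
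$$Y=X_l(t)+4^lX_l(t-4^{-l})+M\delta^\sigma.$$
We have $\dd\varphi_{l+1}=GH_{l+1}\dd f$, and we split the time integral bounding it at $t-4^{-l}$. Adding the increments $K_k\dd f$, we obtain up to time $t$
\begin{equation}\label{dphi}
\|\dd\varphi_k\|_{C_k}\lesssim2^{k(\beta+\sigma)}Y\qquad(k>l).
\end{equation}
For $d\ge1$, \eqref{M} implies
\begin{equation}\label{dF}
\|\dd F^{i,m}_k\|_{k,z}\le M\delta^\sigma\,2^{k(3-m)}\eta_k^{d-1}2^{k(\beta+\sigma-1)}.
\end{equation}

We claim that $\|\dd R_k\|_{k,t'}\le Y$ whenever $k>l$ and $t'\le t$ is $k$-good. This holds for large $k$ by Lemma \ref{class}, and we again use downward induction. Expand $\dd E_k$ by telescoping.
\begin{itemize}
\item If the difference falls on $R_{k+1}$, the term is $O(\eta_k^2Y)$ by the induction hypothesis.
\item If it falls on a coefficient or on $\varphi_{k+1}$, then by \eqref{dphi} and \eqref{dF} the bound \eqref{Eb} is multiplied by $O(2^{k(\beta+\sigma-1)}\eta_k^{-1}Y)=O(2^kY)$.
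\end{itemize}
So $\dd E_k=O(\eta_k^2Y)$, and summation proves the claim when $l_0$ is large.

For $k>l$ and $t'\in I$, the identity $f=\bF_k[\varphi_k]+R_k$ now gives
$$\|\dd f\|_{k,t'}\lesssim M\delta^\sigma2^{k(2+\beta+\sigma)}+4^k\eta_k^2\,2^{k(\beta+\sigma)}Y+Y.$$
Therefore $X_l(t)\le X_l(t-4^{-l})+CM\delta^\sigma+C\eta_l^2Y$. Absorbing the term $C\eta_l^2X_l(t)$, we get
\begin{equation}\label{step}
X(t)\le C^l\big(X(t-4^{-l})+M\delta^\sigma\big).
\end{equation}

\emph{Step 3: counting intervals.} Call an interval of level $l$ good if all its points are $l$-good. The maximal good intervals form a finite partition of $[0,T]$. Let $l_1,l_2,\dots$ be their levels. Since $X(0)=0$, iterating \eqref{step} gives
$$X(T)\le M\delta^\sigma\exp\big(C\textstyle\sum_al_a\big).$$
Let $n_k$ be the number of exceptional intervals of level $k$. Each of them spoils $O(4^lT_l)=O(2^{l/10})$ intervals of any level $l\le k$. A maximal good interval of level above $l_0$ has a parent that is not good. Hence
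$$\textstyle\sum_al_a\lesssim1+\sum_kk2^{k/10}n_k.$$

Let $J$ be the largest integer with $2^{-J}\ge\delta$. For $k\le J$, the intervals of level $k$ fall into a bounded number $C_1$ of families, within each of which the exceptional events are independent. By H\"older's inequality,
$$\E e^{\theta n_k}\le(1+p_ke^{C_1\theta})^{T4^k}.$$
Take $\theta=2Ak^32^{k/10}$ with $A$ fixed. The right side is bounded uniformly in $k$, by \eqref{pk} and $\frac1{10}<\frac4{15}$. H\"older's inequality with exponents $2k^2$ then shows that $\exp(\sum_{k\le J}k2^{k/10}n_k)$ has all moments bounded uniformly.

Thus $X(T)\le\Lambda\delta^\sigma$ on the event that $n_k=0$ for all $k>J$. The complement has probability $O(\delta^N)$ for every $N$, and there $X(T)\le\Lambda$ by Step 1. Hence $X(T)\le\Lambda\delta^\sigma$ everywhere.

\emph{Step 4: conclusion.} By \eqref{sch}, $\|\dd\varphi_k\|_{C_k}\le\Lambda(\delta2^k)^\sigma2^{k\beta}$. The bound on $\dd\Phi=\dd\varphi_k+K^k\dd f$ follows by moving $K^k$ onto the test function.

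The claim in Step 2 gives $\|\dd R_k\|_k\le\Lambda\delta^\sigma$ for $k>l_*$. The differences of the terms in \eqref{orders} obey the same bounds with an extra factor $(\delta2^k)^\sigma$. So $\|\dd Lv\|_k\le\Lambda\delta^\sigma2^{k(2+\sigma)}$, and $\|H_k\dd v\|_{C_k}\le\Lambda(\delta2^k)^\sigma$ by \eqref{sch}.

Since $N^{(1)}(U)=F^1_k[H_kU]$, we have
$$Lw=F^1_k[H_kU+H_kv]-F^1_k[H_kU]+\sum_{2\le i\le n}F^i_k[\varphi_k]+R_k.$$
Every term of the first difference contains a factor $H_kv$, which saves $2^{k\beta}$ in \eqref{orders}. This proves both bounds on $Lw$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove the three bounds with $\Phi_{\eps',0}$ in place of $\Phi$. Part (iii) is then contained in Proposition \ref{stab}, with $\beta$ close to $\alpha$.

For (i) put $\sigma_1=\frac23$. For (ii) take $\alpha$ and $\beta$ close to $\frac12$, and $\sigma_1<2-2\beta$ close to $1$. In both cases $\sigma_1\le\sigma$, $\sigma_1<1$ and $2\beta+\sigma_1<2$. All difference estimates hold with $\sigma_1$ in place of $\sigma$, by interpolation with the uniform bounds. In particular, \eqref{sch} gives $\|\dd w\|_\infty\le\Lambda\delta^{\sigma_1}$.

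\emph{A criterion.} Let $g$ be polynomial of degree at most $3$ in $\xi$ and vanish for $t<0$. Suppose that for some $b\in(\frac12,2)$
\begin{equation}\label{crit}
\|\la g,\psi\ra\|_{L^2(\Omega)}\lesssim2^{kb+3j/2}\qquad(\psi\in\cB_{k,j},\ k\ge j).
\end{equation}
Then $\sup_t\|Gg(t)\|_{\cC^{-a}}\le\Lambda$ for every $a>b-\frac12$. Indeed, pairing $K_kg(t)$ with a spatial test function at scale $2^{-j}$ amounts to pairing $g$ with an element of $C4^{-k}\cB_{k,j\wedge k}$. By Lemma \ref{sup} and a union bound, the sum over $k$ is at most
$$\Lambda\sum_k2^{k(b-2+\kappa)+3(j\wedge k)/2}\le\Lambda2^{j(b-1/2+\kappa)}$$
for small $\kappa>0$. The remaining term $GH_0g$ is bounded.

\emph{The linear term.} By \eqref{S1}, the criterion applies to $\delta^{-s\sigma_1}\dd\zeta$ with $b=1+s\sigma_1$. Hence $\sup_t\|\dd U(t)\|_{\cC^{-1/2-s}}\le\Lambda\delta^{s\sigma_1}$.

\emph{The cubic term.} Fix $k\ge j$ and put $K^{-1}=G$. Write $N^{(1)}(U)=\sum_{l=-1}^kA_l$, where
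$$A_k=F^{1,0}_k,\qquad A_l=N^{(1)}(K^l\zeta)-N^{(1)}(K^{l+1}\zeta)\quad(l<k).$$
We have $N^{(1)}(K^l\zeta)=F^1_k[(K^l-K^k)\zeta]$, and every term of $A_l$ with $l<k$ has an argument $(K^l-K^{l+1})\zeta$. Theorem \ref{stoch} and Lemma \ref{sup} therefore give
$$[A_l]_k+[A_l']_k\lesssim2^{(2k+l)\alpha},\qquad[\dd A_l]_k\lesssim(\delta2^k)^{\sigma_1}2^{(2k+l)\alpha}.$$
The field $\dd A_l$ has spatial range of dependence $O(2^{-l}+\delta)$. Split $\psi\in\cB_{k,j}$ along spatial cubes of that size and add variances. The centred part gains a factor $2^{3j/2}(2^{-l}+\delta)^{3/2}$; if this exceeds $1$, the bound is trivial. Summing over $l$, the centred part of $\la\dd N^{(1)}(U),\psi\ra$ has $L^2(\Omega)$ norm at most
$$C2^{3j/2}\big(\delta^{\sigma_1}2^{k(2\alpha+\sigma_1)}+\delta^{3/2}2^{3k\alpha}\big).$$

The mean is $\E\dd N^{(1)}(U)=\nu\,G(\delta_0\otimes u_0)$, where $\nu=\E\dd(\one c_1-3U^2)$ depends only on time. The function $\one c_1-3U^2$ is the derivative of $F^1_k$ at $H_kU$ in the direction $1$. So $[\nu]_k\lesssim(\delta2^k)^{\sigma_1}2^{2k\alpha}$, and Lemma \ref{init} applies. Thus $\delta^{-\sigma_1}\dd N^{(1)}(U)$ satisfies \eqref{crit} with some $b<2$.

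It follows that $\sup_t\|\dd v(t)\|_{\cC^{-3/2}}\le\Lambda\delta^{\sigma_1}$. Interpolating with $\|\dd v\|_\infty\le\Lambda$ gives the bound $\Lambda\delta^{s\sigma_1}$ in $\cC^{-3s/2}\subset\cC^{-1/2-s}$. This proves (i) and (ii) with $\Phi_{\eps',0}$ in place of $\Phi$.

\emph{The limit.} Taking $\vt=0$ shows that $\Phi_{\eps',0}$ is Cauchy as $\eps'\to0$. Let $\Phi$ be its limit. All three bounds pass to the limit.

For $\vt=0$ we have $\nu=0$ in \eqref{c12}. So $C_{\eps,0}=3C_1-9C_2+\mu+o(1)$, with $C_1=Q(z,z)$ and $C_2=2\int K^0Q^2$. These are the constants of [Hai14, Section 10.5], computed with a different truncation of $G$. Two truncations differ by a smooth function. Since $|Q|$ is bounded by a multiple of the inverse parabolic distance, the corresponding constants differ by a convergent quantity. Choose $\mu$ so that this difference is cancelled in the limit.

By [Hai14, Theorem 1.15], the solutions with the constants used there converge in probability, locally in time, to the solution of \eqref{phi}. An $o(1)$ change of the constants does not change the limiting model, and so does not change this limit [Hai14, Propositions 9.8 and 9.10, Theorem 10.22]. Hence $\Phi$ is that solution.
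\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Here $\Phi$ denotes the limit. Take $\phi=\theta(t)g(x)\in\cB_j$ supported in $(0,T)\times\T^3$, with $\theta\ge0$ and $\|\phi\|_{L^2}\asymp2^{5j/2}$. The integer $j$ is chosen below. Put $\psi=L^*\phi$, so that
$$\la\Phi_{\eps,\vt},\psi\ra=\la\zeta+N^{(1)}(U)+Lw,\phi\ra.$$
The third Wiener chaos component of the first two terms is $-I_3((S^*)^{\otimes3}\mathcal K)$. Here
$$\mathcal K(z_1,z_2,z_3)=\int\phi(z)\prod_a\one(t_a)G(z-z_a)\,dz,$$
periodised in space, is square integrable. Use Proposition \ref{stab} with $\sigma=1$ and let $\eps'\to0$. The third chaos component of $\la\Phi_{\eps,\vt}-\Phi,\psi\ra$ is then
\begin{equation}\label{third}
I_3\big(\mathcal K-(S^*)^{\otimes3}\mathcal K\big)+O_{L^2(\Omega)}\big(\delta2^{j(2\beta+1)}\big).
\end{equation}

The operator $S^*$ acts separately on each spatial Fourier mode. The component of $\mathcal K$ with frequencies $p=(p_1,p_2,p_3)$ is $\hat g(p_1+p_2+p_3)\mathcal K_p$, where
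$$\mathcal K_p=\int\theta(t)\,e^t_{p_1}\otimes e^t_{p_2}\otimes e^t_{p_3}\,dt,\qquad e^t_{p_a}(u)=\mathbf 1_{0<u<t}\,e^{-4\pi^2|p_a|^2(t-u)}.$$
Let $N\le|p_a|\le10N$ with $N$ large, and let $t,t'\in\operatorname{supp}\theta$. Then
$$0\le\la e^t_{p_a},e^{t'}_{p_a}\ra\lesssim N^{-2}e^{-N^2|t-t'|},$$
and this product is at least $cN^{-2}$ when $|t-t'|\le N^{-2}$. By \eqref{S}, $\|S^*e^t_{p_1}\|\lesssim\delta^{-1}N^{-2}$. Using the boundedness of $S^*$ in the other two variables, we get
$$\|\mathcal K_p\|^2\gtrsim N^{-8}\|\theta\|_{L^2}^2,\qquad\|(S^*)^{\otimes3}\mathcal K_p\|^2\lesssim\delta^{-2}N^{-10}\|\theta\|_{L^2}^2.$$
Take $N=A/\delta$ with $A$ a large constant. Then $\|\mathcal K_p-(S^*)^{\otimes3}\mathcal K_p\|\ge\frac12\|\mathcal K_p\|$.

Every frequency of modulus at most $N$ is the sum of at least $cN^6$ such triples. So, once $\delta$ is small in terms of $j$, the first term in \eqref{third} has norm at least $c\delta2^{5j/2}$, with $c$ independent of $j$. Since $2\beta+1<\frac52$, a large fixed $j$ gives the first bound.

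For the second bound, let $g$ be a spatial bump of integral $1$ at scale $\ell=\delta/A$. Write $Z_\circ=G(\one\xi)$. A Fourier computation gives $\|\la Z_\circ(T),g\ra\|_{L^2(\Omega)}\gtrsim\ell^{-1/2}$. On the other hand, $\|Z(T,x)\|_{L^2(\Omega)}\lesssim\delta^{-1/2}$ by \eqref{GH} and \eqref{S}. Also $\|v\|_\infty$ is bounded in $L^2(\Omega)$, for the approximations and hence for the limit. So for large $A$ and small $\delta$, the error at time $T$ tested against $g$ has norm at least $c\ell^{-1/2}$. Multiplying by $\ell^{1/2+s}$ gives the claim.

Finally let $\eps=0$ and $P=1-\E[\,\cdot\,|\mathcal G_\vt]$. This is an orthogonal projection that annihilates every square-integrable $\mathcal G_\vt$-measurable variable. It acts on the kernels of the $k$th chaos as $1-\Pi_\vt^{\otimes k}$. Thus it preserves the first term of \eqref{third}, and $PZ_\circ=Z_\circ-Z$. Both arguments therefore bound the norm of $P$ applied to the tested solution from below. This norm is at most the error of any $\mathcal G_\vt$-measurable approximation.
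\end{proof}

\section{Convergence of the renormalised forces}

Recall that $\delta\le2^{-J}<2\delta$. This section provides a direct bound at scales below $\delta$, a bound on the increment between consecutive scales, and a way to sum the increments. The first two lemmas also hold for the stationary versions.

\begin{lemma}\label{direct}
Let $j\ge J$ and $0<\theta\le1-\alpha$; if $u_0=0$ we also allow $\theta=\frac12$. Suppose $|c_a|\lesssim2^{j(2-2a\theta)}$ for the constants occurring in $F^{i,m}_j$. Then $[F^{i,m}_j]_j\lesssim2^{j(3-m-\theta d)}$ for $i\ge1$.
\end{lemma}
\begin{proof}
Set the other constants to zero. By \eqref{S},
$$\|K^j(\one\xi_{\eps,\vt})(z)\|_{L^p(\Omega)}\lesssim\delta^{-1}2^{-j/2}\lesssim2^{j/2}.$$
Let $\|\varphi\|_\infty\le2^{j(1-\theta)}$ and $\pi(t)=1+\one(4^jt)^{-\alpha/2}$. Then $Y_0=O(2^{j(1-\theta)}\pi)$ in every $L^p(\Omega)$. The average of $\pi^3$ over any time interval of length $4^{-j}$ is bounded. So \eqref{rec} gives, by induction and in every $L^p(\Omega)$,
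$$F^i_j[\varphi]=O(2^{j(3-(2i+1)\theta)}\pi^3),\qquad Y_i=O(2^{j(1-(2i+1)\theta)})\qquad(i\ge1).$$
Extract the part that is homogeneous of degree $m$ in $\varphi$, and polarise.
\end{proof}

Say that $(i',m')$ \emph{precedes} $(i,m)$ if $i'<i$, or if $i'=i$ and $m'>m$. Put
$$D_l=F^{i,m}_l-F^{i,m}_{l+1}\quad(l<J),\qquad D_J=F^{i,m}_J,$$
so that $F^{i,m}_j=\sum_{l=j}^JD_l$. For primed objects we use the same $J$.

\begin{lemma}\label{incr}
Let $i\ge1$, $l<J$, $\theta>0$ and $\sigma'\ge0$. Suppose that at scales $k=l,l+1$, every preceding index $(i',m')$ of defect $d'\le d$ satisfies
$$[F^{i',m'}_k]_k+[F'^{\,i',m'}_k]_k+(\delta2^k)^{-\sigma'}[\dd F^{i',m'}_k]_k\lesssim2^{k(3-m'-\theta d')}.$$
Then $[D_l]_l\lesssim2^{l(3-m-\theta d)}$ and $[\dd D_l]_l\lesssim(\delta2^l)^{\sigma'}2^{l(3-m-\theta d)}$. The first conclusion needs only the unprimed hypothesis.
\end{lemma}
\begin{proof}
By \eqref{rg}, $D_l$ is a finite linear combination of terms $F_l^{i_0,m_0}(g_1,\dots,g_{m_0})$ with $i_0\ge1$. Each argument is one of the $\varphi_a$ or has the form $K_lF^{i',m'}_{l+1}(\varphi_{a_1},\dots,\varphi_{a_{m'}})$, and at least one is of the second kind. The orders add up to $i$ and the defects add up to $d$. So all indices that occur precede $(i,m)$.

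By \eqref{coarse} and Lemma \ref{sup}, an argument of the second kind has local $C_l$ norm $O(2^{l(1-m'-\theta d')})$ in every $L^p(\Omega)$. Apply Lemma \ref{sup} to the outer factor and use H\"older's inequality. The exponents add up to $3-m-\theta d$. For the difference, telescope.
\end{proof}

To test at a scale $j\le l$, split the test function into pieces at scale $l$. Pieces supported in $\{t<0\}$ do not contribute when $d\ge1$. The others are \emph{bulk pieces}, supported in $\{t\ge C_*4^{-l}\}$, and $O(q^{-3})$ \emph{boundary pieces}, where $q=2^{j-l}$.

\begin{lemma}\label{sum}
Let $d\ge1$ and $j\le l\le J$. Let $D$ be a multiple of $D_l$ or of $\dd D_l$ with $[D]_l\le1$.

{\rm(a)} $[D-\E D]_j\lesssim q^{5/2}$, and the boundary pieces contribute $O(q^{7/2})$.

{\rm(b)} $[\E D]_j\lesssim1$, and the boundary pieces contribute $O(q^2)$. If $m$ is even, the bulk pieces contribute nothing.

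{\rm(c)} If $m=1$, then $|e(D)|\lesssim1$ and $[\E D-e(D)\one]_j\lesssim q^2$, where $e(D)\one$ acts by multiplication. If moreover $i=1$, then $[\E\bar D-e(D)]_j\lesssim q^4$.

The bounds in {\rm(a)}, {\rm(b)} and the first part of {\rm(c)} also hold for $\E D$ under the hypothesis $[\E D]_l\le1$. They hold for $\bar D$ under the hypothesis $[\bar D]_l\le1$, with no boundary pieces.
\end{lemma}
\begin{proof}
Each piece contributes $O(q^5)$ in $L^2(\Omega)$. Since $\delta\le2^{-l}$, its contribution is independent of all but boundedly many of the others. Adding variances gives (a). The triangle inequality and the parity noted in Section 2.2 give (b).

For (c), the function $\E\bar D(1)$ depends only on time and has period $\vt\le4^{-l}$. This gives $|e(D)|\lesssim1$. The boundary pieces again contribute $O(q^2)$.

On a bulk piece at $z_a$, the function $\varphi$ differs from $\varphi(z_a)+\nabla\varphi(z_a)\cdot(x-x_a)$ by $O(q^2)$ in the local $C_l$ norm. Translation and reflection invariance give
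$$\E\bar D(x-x_a)=(x-x_a)\,\E\bar D(1).$$
So we may replace $\E\bar D(\varphi)$ by $\varphi\,\E\bar D(1)$ at a total cost $O(q^2)$.

The function $g=\E\bar D(1)-e(D)$ is periodic with mean zero; it vanishes if $\vt=0$. Let $\mathcal A$ be the average over time shifts in $[0,\vt]$. Then $\la g,\Psi\ra=\la g,(1-\mathcal A)\Psi\ra$ for every $\Psi$. Take for $\Psi$ the product of $\varphi$ with the sum of the bulk pieces. That sum is the test function times a smooth time cutoff at scale $4^{-l}$. Where the cutoff is constant, $1-\mathcal A$ gains a factor $\vt4^j\le q^2$. The region where it varies contains only $O(q^{-3})$ pieces. This proves the bound $q^2$.

If $i=1$, then $\bar D$ is a multiplication operator and no cutoff is present. Applying $1-\mathcal A$ twice gives $q^4$.
\end{proof}

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix. Proof of Theorem \ref{stoch}}

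We prove the bounds on the $c_a$ together with the estimates
\begin{equation}\label{A1}
[F^{i,m}_j]_j\lesssim2^{j\omega},\qquad[\dd F^{i,m}_j]_j\lesssim(\delta2^j)^\sigma2^{j\omega},\qquad0\le j\le J.
\end{equation}
This suffices, since $\omega\le\omega^+$. Indeed, for $j>J$ and $i\ge1$, Lemma \ref{direct} gives the first bound of the theorem, with $\theta=1-\alpha$ if $d\le5$ and $\theta=\frac13$ if $d\ge6$. The second bound then follows from the first, because $\delta2^j\ge1$.

The first bound in \eqref{A1} is proved for all parameters. So it also holds for the primed objects at all scales $j\le J$.

For $(i,m)=(0,0)$, both estimates hold at all scales by \eqref{S}, \eqref{S1} and $u_0\in\cC^{-\alpha}$. For $d=0$ there is nothing to prove. We proceed by induction along the order of Section 4.

Lemma \ref{incr} gives, for $l<J$,
\begin{equation}\label{A2}
[D_l]_l\lesssim2^{l\omega},\qquad[\dd D_l]_l\lesssim(\delta2^l)^\sigma2^{l\omega}.
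\end{equation}
For $l=J$, the first bound is Lemma \ref{direct}, once the constants that occur are bounded. The second follows from the first bound in \eqref{A1} for the two parameter pairs, since $\delta2^J\asymp1$. At each index we therefore prove the first bound in \eqref{A1} before the second, and we treat the constants in Step 2.

\medskip\noindent\emph{Step 1: summation.} Let $\sigma'=0$ for the first bound and $\sigma'=\sigma$ for the second. A part of $D_l$ or $\dd D_l$ that gains $q^\gamma$ in Lemma \ref{sum} sums over $j\le l\le J$ to the required bound, provided that
\begin{equation}\label{A3}
\omega+\sigma'<\gamma.
\end{equation}
The exponent $\omega$ decreases in both $i$ and $m$. Its relevant values are
$$\begin{array}{c|ccccccccc}
(i,m)&(1,0)&(1,1)&(1,2)&(2,0)&(2,1)&(2,3)&(3,1)&(3,3)&(4,1)\\\hline
\omega&3\alpha&2\alpha&\alpha&5\alpha-2&4\alpha-2&2\alpha-2&6\alpha-4&4\alpha-4&8\alpha-6
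\end{array}$$
Our choice of $\sigma$ ensures that $4-6\alpha<\sigma<\min(4-5\alpha,\,6-8\alpha)$. We use the following gains:
\begin{itemize}
\item $\gamma=\frac52$ for all centred parts;
\item $\gamma=2$ for the means with $m$ even;
\item $\gamma=2$ for $\E D_l-e(D_l)\one$ when $m=1$ and $i\le3$;
\item $\gamma=0$ for the other means with $m$ odd.
\end{itemize}
For $\sigma'=0$, condition \eqref{A3} holds in every case. For $\sigma'=\sigma$ it holds except possibly in four cases: the centred part of $(1,0)$, and the means of $(1,0)$, $(1,1)$ and $(2,3)$. These are treated in Step 4.

\medskip\noindent\emph{Step 2: the constants.} For $m=1$ and $i\le3$, it remains to bound $c_i$ and
$$e_j=e(F^{i,1}_j)=\sum_{l=j}^Je(D_l)=e_0-\sum_{l<j}e(D_l).$$
The increments with $l<J$ do not contain $c_i$. Lemma \ref{direct} bounds $F^{i,1}_J-\one c_i$.

Let $i\in\{1,2\}$. Then $\omega>0$, and $e_0$ equals $0$ or $\mu$. Solving the identity for $e_0$ gives $|c_i|\lesssim2^{J\omega}\asymp\delta^{-\omega}$. The last expression for $e_j$ gives $|e_j|\lesssim2^{j\omega}$. Since $\dd e_0=0$, it also gives $|\dd e_j|\lesssim(\delta2^j)^\sigma2^{j\omega}$.

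Let $i=3$. Then $\omega<0<\omega+\sigma$. First omit $c_3$ from $F^{3,1}$. The first expression for $e_j$ gives $|e_j|\lesssim2^{j\omega}$, so the first bound in \eqref{A1} holds. Hence \eqref{A2} holds up to $l=J$, and
$$|b_{\eps,\vt}-b_{\eps',0}|\lesssim\sum_{l\le J}(\delta2^l)^\sigma2^{l\omega}\lesssim\delta^{-\omega}.$$
So $b_{\eps',0}$ converges, and $|c_3|\lesssim\delta^{-\omega}$. Restoring $c_3$ preserves the first bound for $j\le J$ and makes $\dd e_0=0$. Therefore
$$|\dd e_j|\le\sum_{l<j}|e(\dd D_l)|\lesssim(\delta2^j)^\sigma2^{j\omega}.$$

\medskip\noindent\emph{Step 3: a better estimate in the bulk.} Put $\omega_0=3-m-d/2$. Suppose $u_0=0$ and $d\le3$. Then only $c_1$ occurs, and Steps 1 and 2 with $\sigma'=0$ remain valid for $\alpha=\frac12$. So
\begin{equation}\label{A4}
[F^{i,m}_j]_j+[\bar F^{i,m}_j]_j\lesssim2^{j\omega_0}\qquad(u_0=0,\ d\le3,\ j\le J).
\end{equation}

Assume for now that $\int x\rho=0$. Taylor expansion gives $\|(S^*-1)\psi\|_{L^2}\lesssim(\delta2^j)^22^{5j/2}$ for $\psi\in\cB_j$ and $j\le J$. We claim that
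$$[\dd\bar F^{i,m}_j]_j\lesssim(\delta2^j)^{5/4}2^{j\omega_0}\qquad\text{for }(i,m)=(0,0),(1,2),(1,1),(2,4).$$
The first case has just been shown. For the others, repeat the induction for the stationary versions with $\theta=\frac12$ and $\sigma'=\frac54$. The centred parts sum because $\omega_0+\frac54\le\frac94<\frac52$. The means vanish for even $m$. For $(1,1)$ use the gain $q^4$ in Lemma \ref{sum}(c), together with Step 2.

These four indices and those of defect zero are the only ones occurring in the increments of $(1,0)$ and $(2,3)$. Lemma \ref{incr}, and \eqref{A4} for $l=J$, thus give
\begin{equation}\label{A5}
[\dd\bar D^{1,0}_l]_l\lesssim(\delta2^l)^{5/4}2^{3l/2},\qquad[\dd\bar D^{2,3}_l]_l\lesssim(\delta2^l)^{5/4}2^{-l},\qquad l\le J.
\end{equation}

A general $\rho$ is a spatial translate of a mollifier with $\int x\rho=0$. This translation shifts $\xi_{\eps,\vt}$ by $O(\eps)$ and does not change its law. It therefore changes neither the constants nor any expectation.

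\medskip\noindent\emph{Step 4: the four remaining terms.} Throughout, $\delta2^j\le1$ and $\sigma\le1$.

\emph{The centred part of $(1,0)$.} The boundary pieces gain $q^{7/2}$, and $3\alpha+\sigma<\frac72$, so they can be summed. The terms containing $u_0$ have only boundary pieces, so we may assume $u_0=0$.

Translating the noise by $O(\delta)$ now translates $F^{1,0}_j$. By the first bound in \eqref{A1}, this costs $O(\delta2^j\,2^{3\alpha j})$. So we may also assume $\int x\rho=0$. By \eqref{A5}, the bulk pieces contribute at most
$$C\sum_{l\le J}(\delta2^l)^{5/4}2^{3l/2}2^{-5(l-j)/2}\lesssim\delta2^{5j/2}\le(\delta2^j)^\sigma2^{3\alpha j}.$$

\emph{The mean of $(2,3)$.} The boundary pieces gain $q^2$, which suffices. By \eqref{A5}, the bulk pieces contribute at most
$$C\sum_{l\le J}(\delta2^l)^{5/4}2^{-l}\lesssim\delta\le(\delta2^j)^\sigma2^{j(2\alpha-2)}.$$

\emph{The mean of $(1,1)$.} Let $g_l=\one K^l(z-\cdot)$. The terms containing $u_0$ cancel in the difference. So $\E\dd F^{1,1}_j$ is multiplication by the function of time
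$$\nu_j=\dd\big(\one c_1-3\|S^*g_j\|_{L^2}^2\big).$$
For $l<J$,
$$\nu_l-\nu_{l+1}=-3\big\la(SS^*-S'S'^*)(g_l-g_{l+1}),\ g_l+g_{l+1}\big\ra.$$
The autocorrelation of $\rho$ is even. Hence $(SS^*-1)(g_l-g_{l+1})$ is $O(2^{3l}(\delta2^l)^2)$ outside a slab of width $O(\delta^2)$ around time $0$, and $O(2^{3l})$ inside it. The same holds for $S'$. The function $g_l+g_{l+1}$ is bounded in $L^\infty_tL^1_x$ and supported in a time interval of length $4^{-l}$. Therefore
$$[\E\dd D_l]_l\lesssim(\delta2^l)^22^l.$$
By \eqref{A4} this also holds for $l=J$. Lemma \ref{sum}(c) and $\dd e_0=0$ now give
\begin{equation}\label{A6}
[\nu_j]_j\lesssim\sum_{l=j}^J(\delta2^l)^22^l4^{j-l}+\sum_{l<j}(\delta2^l)^22^l\lesssim\delta4^j\le(\delta2^j)^\sigma2^{2\alpha j}.
\end{equation}

\emph{The mean of $(1,0)$.} Since $F^{1,0}_j=N^{(1)}(K^j\zeta)$, we have $\E\dd F^{1,0}_j=\nu_j\,K^j(\delta_0\otimes u_0)$. By Lemma \ref{init} and \eqref{A6}, its norm at scale $j$ is $O((\delta2^j)^\sigma2^{3\alpha j})$.

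This completes the induction. There are finitely many indices with $i\le n$, so $r$ has been increased only finitely many times. \qed

\end{document}
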